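\documentclass[11pt]{article}

\title{The elementary alternative to ECH capacities,\\ in all dimensions and without boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\ch}{\widehat{c}}
\newcommand{\Emin}{\mc{E}_{\min}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Mx}{\mathbf{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tw}{\widetilde{w}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Hutchings defined two sequences of symplectic capacities from holomorphic curves through $k$ points. The capacities $c_k$, his elementary alternative to ECH capacities, are four-dimensional and use curves asymptotic to Reeb orbits. The simpler capacities $\ch_k$ use arbitrary proper curves. He conjectured that the two agree for four-dimensional Liouville domains. We show that the $c_k$ are capacities in every dimension $2n\ge 4$, and that $c_k=\ch_k$ for every symplectic manifold, with no hypothesis on compactness, the boundary, or the class of the symplectic form. We then extend his theorem on the properties of $c_k$ to all dimensions. In dimension at least six we compute the capacities of balls and polydisks, and we show that the Weyl law is replaced by linear growth.
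\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A {\em symplectic capacity\/} assigns to a symplectic manifold a number in $[0,\infty]$ which does not decrease under symplectic embeddings of codimension zero (Monotonicity), and which scales linearly with the symplectic form (Conformality). One way to produce a capacity is to take the least energy of a holomorphic curve satisfying some constraint, and to maximize this over almost complex structures. Following McDuff-Siegel \cite{ms}, Hutchings \cite{alt} applied this recipe to curves through $k$ points, in two different ways.

The first way gives capacities $c_k$ of symplectic four-manifolds. The main theorem of \cite{alt}, namely \cite[Thm.\ 4.1]{alt}, says that they share the basic properties of the ECH capacities of \cite{qech}, including spectrality, the formula for a ball, and a Weyl law. The construction has two limitations. It is confined to dimension four, because the proof of Monotonicity bounds the genus of curves by the relative adjunction formula. And it uses holomorphic curves only in closed manifolds and completed Liouville domains. For any other manifold, such as a typical domain in $\R^4$, the number $c_k$ is a supremum over symplectic embeddings, which does not obviously say anything about holomorphic curves in the manifold itself.

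The second way gives capacities $\ch_k$, defined by the areas of proper holomorphic curves with no condition on their topology or boundary behavior. These have neither limitation, but they are hard to compute. For the unit ball, \cite[Ex.\ 8.5]{alt} gives only $3/2\le\ch_3(B^4(1))\le 2$. Hutchings conjectured in \cite[Rem.\ 8.4]{alt} that $\ch_k=c_k$ for four-dimensional Liouville domains.

Later work has concentrated on $c_k$ in dimension four; see the survey \cite{survey}. Edtmair \cite{edtmair} showed that the error term in the Weyl law is bounded for compact smooth domains in $\R^4$. Beiner \cite{beiner} proved the same for closed four-manifolds with $b_2^+=1$, and found closed four-manifolds with $c_k=\infty$. In arbitrary dimension, Zhang \cite{zhang} recently bounded the genus of a simple closed holomorphic curve in terms of its area. As far as we know, the conjecture has remained open.

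In this paper we prove the conjecture and remove both of its hypotheses. We show that the definition of $c_k$ gives a capacity in every dimension $2n\ge 4$, and that for {\em every\/} symplectic manifold $X$ of such a dimension,
\[
c_k(X)=\ch_k(X)=\sup\{c_k(W)\mid \mbox{$W\subset\op{int}(X)$ is a Liouville domain}\}.
\]
This is Theorem~\ref{thm:main}. Thus $c_k(X)$ is always exactly the area needed to pass a proper holomorphic curve through $k$ points of $X$. In Theorem~\ref{thm:properties} we deduce a version of \cite[Thm.\ 4.1]{alt} in all dimensions. The answers change when $n\ge 3$: for example $c_k(B^{2n}(a))=\lceil k/2\rceil a$, and $c_k$ grows linearly in $k$ whenever it is finite.

For Liouville domains, the proof is by neck stretching, together with a technical lemma which rules out infinite genus in the limit. To pass to arbitrary manifolds, we delete Donaldson hypersurfaces adapted to the given almost complex structure. This produces Liouville domains, and curves of finite area extend back across what was deleted.

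\section{Definition of the capacities $c_k$ and $\ch_k$}
\label{sec:definition}

We recall the definitions of \cite{alt}, now in any dimension $2n\ge 4$. Symplectic manifolds may be noncompact or disconnected, and may have boundary or corners. We write $\bx=(x_1,\ldots,x_k)$ for a list of $k$ distinct points.

A {\em Liouville domain\/} is a compact symplectic manifold $(X,\omega)$ with smooth boundary $Y$, such that $\omega$ has a primitive whose Liouville vector field points outward along $Y$. The primitive restricts to a contact form $\lambda$ on $Y$, with Reeb vector field $R$ and contact structure $\xi$. We call $X$ {\em nondegenerate\/} if all Reeb orbits, including multiple covers, are nondegenerate. The completion of $X$ is
\[
\overline{X}=X\cup_Y([0,\infty)\times Y),
\]
with the symplectic form $\overline{\omega}$ which equals $d(e^s\lambda)$ on the end. An almost complex structure $J$ on $\R\times Y$ is {\em $\lambda$-compatible\/} if it is $\R$-invariant, sends $\partial_s$ to $R$, and restricts to a $d\lambda$-compatible complex structure on $\xi$.

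A compact symplectic manifold $X$ is {\em admissible\/} if its components are closed manifolds or nondegenerate Liouville domains. We then form $\overline{X}$ by completing the latter. Let $\mc{J}(\overline{X})$ be the set of compatible almost complex structures which are $\lambda$-compatible on the ends. Let $\mc{M}^J(\overline{X};\bx)$ be the set of $J$-holomorphic maps $u$ from a finitely punctured compact Riemann surface to $\overline{X}$ which pass through $\bx$, are nonconstant on each component, and are asymptotic to a Reeb orbit at each puncture. The energy $\mc{E}(u)$ is the total action of these orbits, plus the area of $u$ in the closed components of $X$.

\begin{definition}
\label{def:ck}
If $X$ is admissible, let
\[
c_k(X)=\sup_{J\in\mc{J}(\overline{X}),\;\bx\subset X}\;\inf_{u\in\mc{M}^J(\overline{X};\bx)}\mc{E}(u).
\]
\end{definition}

Now let $(U,\omega)$ be a symplectic manifold without boundary, and let $J$ be $\omega$-compatible. A {\em proper curve\/} is a proper $J$-holomorphic map $u:\Sigma\to U$ which is nonconstant on each component. Here $\Sigma$ is any Riemann surface without boundary, possibly of infinite topological type. We call $u$ {\em simple\/} if it is injective outside a closed discrete set. Let
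\[
\Emin(U,J,\bx)=\inf\left\{\int_\Sigma u^*\omega\;\Big|\;\mbox{$u$ is a proper curve through $\bx$}\right\}\in[0,\infty].
\]

\begin{definition}
For any symplectic manifold $(X,\omega)$, let $\ch_k(X)$ be the supremum of $\Emin(\op{int}(X),J,\bx)$ over $\omega$-compatible $J$ on $X$ and $\bx\subset\op{int}(X)$.
\end{definition}

For compact $X$ this is \cite[Def.\ 8.1]{alt}. As observed there, extending almost complex structures and restricting curves shows that
\begin{equation}
\label{eqn:hatmono}
\ch_k(X)\le\ch_k(X')\quad\mbox{if $X$ is compact and symplectically embeds into $X'$.}
\end{equation}

\begin{lemma}
\label{lem:compare}
(proved in \S\ref{sec:compare})
If $X$ is admissible, then $c_k(X)=\ch_k(X)$.
\end{lemma}

By \eqref{eqn:hatmono}, it follows that $c_k$ is monotone on admissible manifolds of any dimension. So, consistently with Definition~\ref{def:ck}, we can define $c_k(X)$ for an arbitrary $X$ as in \cite{alt}: it is the supremum of $c_k$ over the admissible manifolds which symplectically embed into $X$.

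\begin{theorem}
\label{thm:main}
(proved in \S\ref{sec:general})
Let $(X,\omega)$ be any symplectic manifold of dimension $2n\ge 4$, and let $k\ge 0$. Then
\[
c_k(X)=\ch_k(X)=\sup\{c_k(W)\mid \mbox{$W\subset\op{int}(X)$ is a Liouville domain}\}.
\]
If this number is finite, then for every $\omega$-compatible $J$ on $\op{int}(X)$, any $k$ points of $\op{int}(X)$ lie on a proper curve in $\op{int}(X)$ of area at most $c_k(X)$.
\end{theorem}

\section{Proof of the comparison lemma}
\label{sec:compare}

We use two known facts about a symplectic manifold $(U,\omega)$ without boundary. All almost complex structures are smooth and $\omega$-compatible.

\begin{description}
\item{(Regularity)}
Let $T$ be an integer rectifiable $2$-current in $U$ with locally finite mass and $\partial T=0$, whose tangent planes are almost everywhere positively oriented complex lines. Then $T$ is given by a simple proper curve, with a positive integer multiplicity on each component \cite{rt,dss}.
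\item{(Compactness)}
Let $U_1\subset U_2\subset\cdots$ be open sets with union $U$, and let $J_\nu\to J$ in $C^0_{\op{loc}}$. Let $u_\nu$ be proper $J_\nu$-holomorphic curves in $U_\nu$ with locally uniformly bounded area. Then a subsequence converges to a current $T$ as above, whose support contains every limit point of the images of the subsequence.
\end{description}

The second fact is Federer-Fleming compactness; compare \cite[Lem.\ 1.9]{dw}. Here $C^0$ convergence of $J_\nu$ suffices. Indeed, lower semicontinuity of mass shows that $T$ is calibrated by $\omega$. Also, the isoperimetric inequality for $\omega$ in Darboux charts bounds the area of $u_\nu$, in a small ball of radius $\rho$ centered on its image, from below by $c\rho^2$ with $c>0$ independent of $\nu$. It follows that $\Emin$ is attained when it is finite, and that if $\bx_\nu\to\bx$, then
\begin{equation}
\label{eqn:lsc}
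\Emin(U,J,\bx)\le\liminf_{\nu\to\infty}\Emin(U_\nu,J_\nu,\bx_\nu).
\end{equation}

For a proper curve $u:\Sigma\to(0,\infty)\times Y$, let $\Sigma_s=u^{-1}(\{s\}\times Y)$, and define $\Sigma_{[a,b]}$ and $\Sigma_{>a}$ likewise. For regular values $s$, put
\[
\mc{A}_u(s)=\int_{\Sigma_s}\lambda.
\]
We omit pullbacks by $u$ from the notation. If $J$ is $\lambda$-compatible, then the metric $ds^2+\lambda^2+d\lambda(\cdot,J\cdot)$ induces the area form $dA=ds\wedge\lambda+d\lambda$ on $\Sigma$, and both terms are nonnegative. By Stokes' theorem, $\mc{A}_u$ is nondecreasing and
\begin{equation}
\label{eqn:area}
\op{area}(\Sigma_{[s,s+1]})\le 2\sup\mc{A}_u.
\end{equation}

\begin{lemma}
\label{lem:ends}
(proved in \S\ref{sec:ends})
Let $\lambda$ be a nondegenerate contact form on a closed manifold $Y$, and let $J$ be $\lambda$-compatible. Let $u:\Sigma\to(0,\infty)\times Y$ be a simple proper curve with $\mc{A}_u$ bounded. Then for large $a$, the surface $\Sigma_{>a}$ is a finite union of punctured disks, each asymptotic to a Reeb orbit.
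\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:compare}.]
Both $c_k$ and $\ch_k$ satisfy Conformality and the Disjoint Union formula of Theorem~\ref{thm:properties}, directly from their definitions. They also agree by definition for closed manifolds. So let $X$ be a nondegenerate Liouville domain. For $\delta>0$ put $X_\delta=X\cup([0,\delta]\times Y)$, which the Liouville flow identifies with $(X,e^\delta\omega)$.

The inequality $\ch_k\le c_k$ is proved as in \cite[Rem.\ 8.4]{alt}. A compatible $J$ on $X$ extends to an element of $\mc{J}(\overline{X_\delta})$, and the area in $X$ of a punctured curve is at most its energy. Hence $\ch_k(X)\le c_k(X_\delta)=e^\delta c_k(X)$ for all $\delta>0$.

For the converse, assume that $\ch_k(X)<\infty$. Fix $J\in\mc{J}(\overline{X})$ and $\bx\subset X$, and put $L=e^\delta\ch_k(X)$. For $\nu\ge 1$, choose a diffeomorphism $f_\nu:[0,\nu]\to[0,\delta]$ which is the identity near $0$. Let $\omega_\nu$ be the form on $X_\nu$ which equals $\omega$ on $X$ and $d(e^{f_\nu(s)}\lambda)$ on $[0,\nu]\times Y$. Then $J$ is $\omega_\nu$-compatible, and $(X_\nu,\omega_\nu)$ is symplectomorphic to $(X_\delta,\overline{\omega})$. So there is a proper curve $u_\nu$ in $\op{int}(X_\nu)$ through $\bx$ with $\omega_\nu$-area at most $L$. By Stokes' theorem, its $\omega_\nu$-area in $X_s$ is $e^{f_\nu(s)}\mc{A}_{u_\nu}(s)$. Therefore
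\begin{equation}
\label{eqn:flux}
\mc{A}_{u_\nu}\le L.
\end{equation}

By \eqref{eqn:flux} and Stokes' theorem, the $\overline{\omega}$-areas of the $u_\nu$ are locally uniformly bounded. Apply Compactness and discard multiplicities to get a simple proper curve $u$ in $\overline{X}$ through $\bx$. For a test function $\chi\ge 0$ we have $\int_\Sigma\chi(s)\,ds\wedge\lambda=\int\chi\mc{A}_u\,ds$, and likewise for $u_\nu$. Thus $\mc{A}_u\le L$. By Lemma~\ref{lem:ends} we have $u\in\mc{M}^J(\overline{X};\bx)$, and $\mc{E}(u)=\lim_{s\to\infty}\mc{A}_u(s)\le L$. Hence $c_k(X)\le e^\delta\ch_k(X)$ for all $\delta>0$.
\end{proof}

\section{Comparison for arbitrary symplectic manifolds}
\label{sec:general}

We now prove Theorem~\ref{thm:main}. The first ingredient is a version of Bishop's extension theorem \cite{bishop}; see \cite{elkhadhra} for related results in the almost complex setting.

\begin{lemma}
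\label{lem:extend}
Let $D\subset U$ be a closed set which is locally the zero set of a smooth complex function $f$ with $|\dbar_Jf|\le C|f|$. If $\bx\subset U\setminus D$, then
\[
\Emin(U,J,\bx)\le\Emin(U\setminus D,J,\bx).
\]
\end{lemma}

The hypothesis holds when $D$ is a $J$-complex submanifold of real codimension two: take a defining function whose differential is complex linear along $D$.

\begin{proof}
Let $u:\Sigma\to U\setminus D$ be a proper curve of finite area. By Regularity, it is enough to show that the current which $u$ defines in $U$ has no boundary. This is a local question, so fix $f$ with $|f|\le 1$ and a cutoff function $\chi$ supported in its domain. Write $df/f=dp+i\vartheta$, where $p=\log|f|$ and $\vartheta$ is closed. On $\Sigma$ we have $|\vartheta-{*dp}|\le C$.

For $T\ge 1$ let $F=\max(p+2T,0)\le 2T$. Then $\chi^2F$ has compact support in $\Sigma$, so
\[
\int_{p>-2T}\chi^2\,dp\wedge\vartheta=-\int 2\chi F\,d\chi\wedge\vartheta.
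\]
The Cauchy-Schwarz inequality gives $\int_{p>-2T}\chi^2|dp|^2\le CT^2$. Hence the functions $\chi_T=\min(F/T,1)$, which increase to $1$ on $\Sigma$, satisfy
\[
\int\chi|d\chi_T|\le C\op{area}\{p<-T\}^{1/2}\longrightarrow 0.
\]
If $\alpha$ is a $1$-form supported where $\chi=1$, then $\int_\Sigma d\alpha=-\lim\int_\Sigma d\chi_T\wedge\alpha=0$.
\end{proof}

The second ingredient is Donaldson's theorem \cite{donaldson}, in the following local form\footnote{Donaldson's construction is local, although he states the result for closed manifolds. The form used here also follows formally from Mohsen's theorem \cite{mohsen}, which gives approximately holomorphic sections that are uniformly transverse along a given closed submanifold. Apply it in $U\times\C$ to a closed hypersurface of $U\times\R$ which contains a neighborhood of $K\times\{0\}$ in $U\times\{0\}$. Then restrict to $U\times\{0\}$ and multiply by a fixed cutoff function.}. Let $J$ be compatible with $(U,\omega)$, let $\mc{L}\to U$ be a Hermitian line bundle with a connection of curvature $-i\omega$, and let $K\subset U$ be compact. Then there are $C,\epsilon>0$, and for all large $N$ a section $\sigma$ of $\mc{L}^N$ supported in a fixed compact set, such that in the metric $N\omega(\cdot,J\cdot)$,
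\begin{gather}
\label{eqn:don1}
|\sigma|+|\nabla\sigma|\le C,\qquad |\dbar\sigma|+|\nabla\dbar\sigma|\le CN^{-1/2},\\
\label{eqn:don2}
|\partial\sigma|\ge\epsilon\quad\mbox{on $K\cap\{|\sigma|\le 2\epsilon\}$}.
\end{gather}
In particular, near $K$ the zero set of $\sigma$ is a submanifold, whose tangent spaces over $K$ are within $O(N^{-1/2})$ of complex hyperplanes.

In a closed manifold, the complement of such a hypersurface is known to be Liouville \cite{biran,giroux}. Beiner \cite{beiner} used this, and Opshtein's version for irrational classes \cite{opshtein}, to study the ECH capacities of closed four-manifolds. We need an analogue in open manifolds, with no convexity at infinity.

\begin{lemma}
\label{lem:liouville}
In the above situation, let $K_0\subset\op{int}(K)$ be compact. If $N$ is large, then every compact subset of $K_0\setminus\sigma^{-1}(0)$ lies in a Liouville domain $W\subset U$.
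\end{lemma}

\begin{proof}
On $\{\sigma\neq 0\}$ write $-\nabla\sigma/\sigma=d\psi+i\Lambda$, where $\psi=-\log|\sigma|$. Then $d\Lambda=N\omega$, and
\[
\Lambda+d\psi\circ J=-2\op{Im}(\dbar\sigma/\sigma).
\]
Fix smooth functions $\chi:U\to[0,1]$ and $b:[0,\infty)\to[0,1]$, with $\chi=0$ near $K_0$, with $\chi=1$ outside $K$, with $b=0$ on $[0,\epsilon/2]$, and with $b=1$ on $[\epsilon,\infty)$. Put
\[
\alpha=\chi\, b(|\sigma|)\,(\Lambda+d\psi\circ J).
\]
This is a compactly supported $1$-form on $U$, with $C^1$ norm $O(N^{-1/2})$ by \eqref{eqn:don1}. So for large $N$, the forms $N\omega-t\,d\alpha$ with $t\in[0,1]$ tame $J$. By Moser's argument, $\Omega=N\omega-d\alpha$ is carried to $N\omega$ by a diffeomorphism of $U$ which fixes $K_0$ pointwise. It therefore suffices to find $W$ in $(U,\Omega)$.

On $\{\sigma\neq 0\}$, let $Z$ be the Liouville vector field of the primitive $\Lambda'=\Lambda-\alpha$ of $\Omega$. Choose a regular value $\epsilon'\in(\epsilon,2\epsilon)$ of $|\sigma|$, and let $W_0$ be the compact domain $\{|\sigma|\ge\epsilon'\}$. On $\partial W_0\setminus K$ we have $\Lambda'=-d\psi\circ J\neq 0$, so
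\[
d\psi(Z)=\Lambda'(JZ)=\Omega(Z,JZ)>0.
\]
On $K\cap\{0<|\sigma|\le 2\epsilon\}$, the estimates \eqref{eqn:don1} and \eqref{eqn:don2} give $|d\psi|\ge c/|\sigma|$ and $|\Lambda'+d\psi\circ J|\le CN^{-1/2}/|\sigma|$, with $c>0$ independent of $N$. Hence $Z=\op{grad}\psi+O(N^{-1/2})|d\psi|$ there, and for large $N$,
\begin{equation}
\label{eqn:speed}
d|\sigma|(-Z)\ge \tfrac{c}{2}|Z|>0.
\end{equation}
Thus $Z$ points outward along all of $\partial W_0$.

It remains to enlarge $W_0$. By \eqref{eqn:speed}, the backward trajectory of a point of $K_0$ with $0<|\sigma|\le\epsilon'$ reaches $\partial W_0$ within bounded length in the rescaled metric. This length is $O(N^{-1/2})$ in the original metric, so for large $N$ the trajectory does not leave $K$ on the way.

For $y\in\partial W_0$, let $T(y)\in(0,\infty]$ be the time for which the forward flow $\phi^t(y)$ of $Z$ exists. Trajectories cannot return to $W_0$, so the flow embeds $\{(y,t)\mid 0\le t<T(y)\}$ as a collar outside $W_0$. If $K_1\subset K_0\setminus\sigma^{-1}(0)$ is compact, then $K_1\setminus\op{int}(W_0)$ is a compact subset of this collar. Since $T$ is lower semicontinuous, this subset lies below the graph of a smooth function $f$ with $0<f<T$. Then $W=W_0\cup\{\phi^t(y)\mid 0\le t\le f(y)\}$ is a Liouville domain containing $K_1$.
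\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $b_k(X)$ be the supremum of $\ch_k(W)$ over Liouville domains $W\subset\op{int}(X)$. Each such $W$ lies in a nondegenerate one. So Lemma~\ref{lem:compare} and \eqref{eqn:hatmono} give $b_k(X)\le c_k(X)\le\ch_k(X)$. Since $\Emin$ is attained when finite, the theorem follows if we prove that
\begin{equation}
\label{eqn:goal}
\Emin(U,J,\bx)\le b_k(U)
\end{equation}
for every $(U,\omega)$ without boundary, every compatible $J$, and every $\bx$.

By \eqref{eqn:lsc}, it is enough to prove \eqref{eqn:goal} for the interiors of compact submanifolds exhausting $U$. We may therefore assume that
\[
[\omega]=t_1a_1+\cdots+t_\ell a_\ell\in H^2(U;\R),
\]
with $t_i$ real and $a_i$ integral. We prove \eqref{eqn:goal} for all $U$ with this property, by induction on $\ell\ge 0$.

Exhaust $U$ by relatively compact open sets $U_\nu$. We claim that each $U_\nu$ contains a properly embedded submanifold $D_\nu$ of codimension two, with tangent spaces as close as we like to $J$-complex hyperplanes, such that
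\begin{equation}
\label{eqn:claim}
\ch_k(U_\nu\setminus D_\nu)\le b_k(U).
\end{equation}

If $\ell=0$, then $\omega$ is exact and we can take $\mc{L}$ to be trivial. Let $D_\nu=U_\nu\cap\sigma^{-1}(0)$, with $\sigma$ as in Lemma~\ref{lem:liouville} for $K_0=\overline{U_\nu}$. By that lemma and \eqref{eqn:hatmono}, every compact smooth domain in $U_\nu\setminus D_\nu$ has $\ch_k\le b_k(U)$. Then \eqref{eqn:claim} follows from \eqref{eqn:lsc}.

If $\ell>0$, choose nonzero rational numbers $t_i'$ close to $t_i$. Near $\overline{U_\nu}$, the class $\sum_it_i'a_i$ is represented by a symplectic form $\omega'$ close to $\omega$, which has a compatible almost complex structure close to $J$. Apply Donaldson's theorem to a suitable multiple of $\omega'$, and let $D_\nu$ be the zero set in $U_\nu$. The section trivializes its line bundle away from $D_\nu$, so $\sum_it_i'a_i$ restricts to zero on $U_\nu\setminus D_\nu$. On this set, $[\omega]$ is therefore a combination of $a_2,\ldots,a_\ell$. By induction $\ch_k(U_\nu\setminus D_\nu)\le b_k(U_\nu\setminus D_\nu)\le b_k(U)$, which proves the claim.

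Now $D_\nu$ is $J_\nu$-complex for some $\omega$-compatible $J_\nu$ on $U_\nu$ with $\|J_\nu-J\|_{C^0}<1/\nu$. Namely, use the compatible complex structures which the metric of $J$ determines on $TD_\nu$ and on its symplectic orthogonal, and interpolate back to $J$ in a thin neighborhood. Choose $\bx_\nu\to\bx$ disjoint from $D_\nu$. Lemma~\ref{lem:extend} and \eqref{eqn:claim} give $\Emin(U_\nu,J_\nu,\bx_\nu)\le b_k(U)$. Then \eqref{eqn:goal} follows from \eqref{eqn:lsc}.
\end{proof}

\section{Properties of the capacities in all dimensions}
\label{sec:properties}

Let $B^{2n}(a)=\{\pi|z|^2\le a\}$ and $P(a_1,\ldots,a_n)=\{\pi|z_i|^2\le a_i\mbox{ for all }i\}$ in $\C^n$. Let $\C P^n(a)$ be projective space with lines of area $a$, and let $c_{\op{Gr}}$ denote the Gromov width. Star-shaped domains are compact, with smooth boundary transverse to the radial vector field.

\begin{theorem}
\label{thm:properties}
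In every dimension $2n\ge 4$, the capacities $c_k=\ch_k$ satisfy:
\begin{description}
\item{(Conformality)} $c_k(X,r\omega)=rc_k(X,\omega)$ for $r>0$.
\item{(Increasing)} $0=c_0(X)<c_1(X)\le c_2(X)\le\cdots\le\infty$.
\item{(Disjoint Union)} $c_k(\coprod_{i=1}^mX_i)=\max_{k_1+\cdots+k_m=k}\sum_ic_{k_i}(X_i)$.
\item{(Sublinearity)} $c_{k+l}(X)\le c_k(X)+c_l(X)$.
\item{(Monotonicity)} If $X$ symplectically embeds into $X'$ of the same dimension, then $c_k(X)\le c_k(X')$.
\item{($C^0$-Continuity)} On star-shaped domains in $\R^{2n}$, the function $c_k$ is continuous under uniform convergence of radial functions.
\item{(Spectrality)} If $X$ is a Liouville domain and $c_k(X)<\infty$, then $c_k(X)$ is the total action of a finite list of Reeb orbits whose sum is nullhomologous in $X$.
\end{description}
For $n=2$, they also have the ECH Index, Ball, and Asymptotics properties of \cite[Thm.\ 4.1]{alt}. For $n\ge 3$, they instead satisfy:
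\begin{description}
\item{(Index)} If $X\subset\R^{2n}$ is a nondegenerate star-shaped domain, then there are positive integers $k_1,\ldots,k_m$ with sum $k$, and nonempty finite lists $\Gamma_1,\ldots,\Gamma_m$ of Reeb orbits with combined action $c_k(X)$, such that
\[
2(n-3)+\sum_{\gamma\in\Gamma_j}(\op{CZ}(\gamma)-n+3)\ge(2n-2)k_j\quad\mbox{for each $j$}.
\]
\item{(Ball)} $c_k(B^{2n}(a))=c_k(\C P^n(a))=\lceil k/2\rceil\, a$.
\item{(Polydisk)} $c_k(P(a_1,\ldots,a_n))=k\min_ia_i$.
\item{(Asymptotics)} If $c_1(X)<\infty$, for example if $X$ is a bounded domain in $\R^{2n}$, then there is a number $c_\infty(X)$ with
\[
c_k(X)=c_\infty(X)k+o(k),\qquad \tfrac12c_{\op{Gr}}(X)\le c_\infty(X)\le c_1(X).
\]
\end{description}
\end{theorem}

\begin{proof}
Conformality, Disjoint Union, Sublinearity, and the weak inequalities in the Increasing property are clear for $\ch_k$. Monotonicity is clear for $c_k$. The inequality $c_1>0$ follows from Monotonicity and the Ball property. If the radial functions of two star-shaped domains are close, then each domain lies in a slight dilation of the other, which gives $C^0$-Continuity. The statement for $n=2$ is \cite[Thm.\ 4.1]{alt} combined with Theorem~\ref{thm:main}.

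Spectrality is proved as in \cite{alt}. In the nondegenerate case, only finitely many energies in Definition~\ref{def:ck} lie below any given bound, so $c_k(X)$ is the energy of a curve. Its asymptotic orbits form the required list. In general, approximate $\partial X$ in $C^\infty$ by nondegenerate hypersurfaces. The capacities converge by Conformality and Monotonicity. The periods of Reeb orbits are bounded away from zero, so a subsequence of the lists of orbits converges.

From now on let $n\ge 3$. We prove the Ball and Polydisk properties together. By Gromov \cite{gromov}, for any compatible $J$, any two points of $\C P^n(a)$ lie on a holomorphic sphere of area $a$. Likewise any point of $S^2(a)\times T^{2n-2}$ lies on a holomorphic sphere of area $a$, for a torus of any size. The open ball embeds into the first manifold, and the open polydisk with $\min_ia_i=a$ embeds into the second. By Theorem~\ref{thm:main}, $c_k(X)=c_k(\op{int}(X))$. So Sublinearity gives the upper bounds.

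For the lower bounds, let $M$ be $\C P^n(a)$ or $S^2(a)^n$, and let $D$ be the divisor at infinity. Then $M\setminus D$ is symplectomorphic to the interior of $B^{2n}(a)$ or of $P(a,\ldots,a)$. Fix a small ball $O$ with closure disjoint from $D$. Choose a compatible $J$ which is standard outside $O$ and generic in $O$, and choose $\bx\subset O$ generic. By Lemma~\ref{lem:extend}, there is a simple closed curve in $M$ through $\bx$ of area at most $\ch_k(M\setminus D)$. Consider a component of genus $g$, class $A$ and area $da$ which contains $p\ge 1$ of the points. It is cut out transversely, so
\[
(n-3)(1-g)+\langle c_1(TM),A\rangle\ge(n-1)p.
\]
For $\C P^n$ this gives $(n-1)p\le n-3+(n+1)d\le(2n-2)d$, so $p\le 2d$. For the product of spheres it gives $2d\ge(n-1)p-(n-3)\ge 2p$. Summing over components, the total area is at least $\lceil k/2\rceil a$ or $ka$ respectively. Monotonicity completes both computations.

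The Asymptotics property follows from Sublinearity and Fekete's lemma, with $c_\infty=\inf_kc_k/k$. The lower bound on $c_\infty$ comes from the Ball property.

Finally we prove the Index property. Since $c_k(X)<\infty$, the supremum in Definition~\ref{def:ck} is attained at some $(J,\bx)$. The infimum there is lower semicontinuous under perturbations of $\bx$, and of $J$ in $\op{int}(X)$, by the limiting argument following \eqref{eqn:flux}. As it takes finitely many values, the supremum is also attained at a generic $(J,\bx)$ with $\bx\subset\op{int}(X)$. A curve of least energy has no multiply covered or superfluous components. Assign each point of $\bx$ to a component containing it, so that the $j^{th}$ component receives $k_j\ge 1$ points. Let $g_j$ be its genus and $\Gamma_j$ its list of asymptotic orbits. By generic transversality and the index formula, see \cite{wendl},
\[
(n-3)(2-2g_j-|\Gamma_j|)+\sum_{\gamma\in\Gamma_j}\op{CZ}(\gamma)\ge(2n-2)k_j.
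\]
Since $n\ge 3$, we can drop the genus term.
\end{proof}

\begin{remark}
In dimension four, all known computations of $c_k$ now apply to $\ch_k$. For example $\ch_3(B^4(1))=2$. By \cite{edtmair}, we have $\ch_k(X)=2\sqrt{k\op{vol}(X)}+O(1)$ for every compact domain $X\subset\R^4$ with smooth boundary.

For $n\ge 3$, the ball and the polydisk show that both bounds on $c_\infty$ are sharp, and that $c_\infty$ is not a function of the volume. We do not know if the error term $o(k)$ is bounded for smooth domains.
\end{remark}

\section{Proof of the lemma on ends}
\label{sec:ends}

It remains to prove Lemma~\ref{lem:ends}. Near infinity the curve consists of several sheets over an orbit cylinder, and the danger is that they are joined by infinitely many necks. We subtract the average of the sheets, and show that the remainder either vanishes or has a leading term which separates the sheets. Subtracting an average goes back to Almgren \cite{almgren}, and it is combined with a Carleman estimate for holomorphic currents in \cite{rt}. The analysis of decay rates is in the spirit of \cite{an,hwz}.

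Throughout this section, $s$ is large, and $C$ denotes constants which may depend on the curve but not on $s$.

\subsection{Exponential decay}

By \eqref{eqn:area} and Compactness, any sequence of translates of $u$ by amounts tending to $-\infty$ has a convergent subsequence. Since $E(s)=\int_{\Sigma_{>s}}d\lambda$ tends to $0$, the form $d\lambda$ vanishes on the limit. So the limit is supported on cylinders over Reeb orbits of period at most $\sup\mc{A}_u$, of which there are finitely many. Hence for large $s$ the curve splits into finitely many pieces, each of which approaches a single cylinder $\R\times\gamma$ uniformly. We consider one nonempty piece, and we rescale so that the simple orbit $\gamma$ has period $1$.

A unitary trivialization of $\xi|_\gamma$ gives coordinates $(t,\eta)\in(\R/\Z)\times\C^{n-1}$ near $\gamma$. Put $z=s+it$. In the coordinates $(z,\eta)$ we have $J=i+O(|\eta|)$, and
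\begin{equation}
\label{eqn:model}
\lambda=dt+O(|\eta|)\,d\eta+O(|\eta|^2)\,dt,\qquad d\eta(R)=iS(t)\eta+O(|\eta|^2),
\end{equation}
where $S(t)$ is real linear and symmetric. Let $m$ be the degree of $z$ on $\Sigma$. We will prove:
\begin{equation}
\label{eqn:star}
\mbox{For large $s$, the map $u$ is an immersion with $|d\eta|\le|dz|$ on each tangent vector.}
\end{equation}
This implies Lemma~\ref{lem:ends}. Indeed, $z$ is then a finite unbranched quasiconformal covering of a half-cylinder, so $\Sigma_{>a}$ is a finite union of punctured disks. These have finite Hofer energy, and so are asymptotic to Reeb orbits \cite{hwz,wendl}.

We prove \eqref{eqn:star} by induction on $m$, for all local models of the above kind at once. This class of models is closed under passing to finite covers of the $t$ circle and rescaling. Passing to such a cover preserves $m$, and \eqref{eqn:star} can be checked there.

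Let $B(x,\rho)\subset\Sigma$ be the preimage of the ambient ball about $x$ of small radius $\rho$. Holomorphic curves have bounded mean curvature, which has two standard consequences. First, the monotonicity formula and \eqref{eqn:area} give
\begin{equation}
\label{eqn:ahlfors}
C^{-1}\rho^2\le\op{area}B(x,\rho)\le C\rho^2\qquad(x\in\Sigma).
\end{equation}
In particular the Hardy-Littlewood maximal operator is bounded on $L^2(\Sigma)$. Second, for Lipschitz functions $f$,
\begin{equation}
\label{eqn:moser}
|f(x)|\le C\left(\rho^{-1}\|f\|_{L^2(B(x,\rho))}+\rho\|\dbar f\|_{L^\infty(B(x,\rho))}\right).
\end{equation}
Indeed, $\Delta f$ is the divergence of a vector field bounded by $C|\dbar f|$. So \eqref{eqn:moser} is Moser's estimate \cite[Thm.\ 8.17]{gt}, whose proof needs only \eqref{eqn:ahlfors} and the Michael-Simon Sobolev inequality \cite{michaelsimon}.

Let $\omega_0=\langle i\cdot,\cdot\rangle$ on $\C^{n-1}$. For $\mu\in\R$, consider the flat symplectic connection
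\[
\nabla^\mu=d-i(S(t)-\mu)\,dt,
\]
and write $\nabla=\nabla^0$. Let $\Phi(t)$ solve $\Phi'=i(S-\mu)\Phi$ with $\Phi(0)=1$, and put $P=\Phi(1)$. If $w$ is a $\C^{n-1}$-valued function, then after lifting $t$ to $\R$, the function $\tw=\Phi(t)^{-1}w$ satisfies $d\tw=\Phi^{-1}\nabla^\mu w$. The deck transformation $t\mapsto t+1$ multiplies $\tw$ by $P^{-1}$.

\begin{lemma}
\label{lem:loop}
Let $w$ be a Lipschitz function on a loop of bounded length, and put $b=\oint|\nabla^\mu w|$. Then $|\oint\omega_0(w,\nabla^\mu w)|\le Cb^2$. If $\mu=0$ and $\oint dt\neq 0$, then also $\sup|w|\le Cb$.
\end{lemma}

\begin{proof}
The degree $d=\oint dt$ is bounded. The path $\tw$ has length at most $Cb$, and runs from some $\tw_0$ to $P^{-d}\tw_0$. So it stays within $Cb$ of some $c\in\ker(P^d-1)$. Since $P$ is symplectic, $\int\omega_0(c,d\tw)=0$. Hence $\oint\omega_0(w,\nabla^\mu w)=\int\omega_0(\tw-c,d\tw)=O(b^2)$. If $\mu=0$ and $d\neq 0$, then $c=0$ by nondegeneracy.
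\end{proof}

\begin{lemma}
\label{lem:decay}
We have $m\ge 1$, and there is $\kappa>0$ such that $|\eta|$ and $E(s)$ are $O(e^{-4\kappa s})$.
\end{lemma}

\begin{proof}
Let $\theta=d\eta-d\eta(R)\lambda$. On $\Sigma$, the forms $|\theta|^2dA$ and $d\lambda$ are comparable, and $\nabla\eta=\theta+O(|\eta|^2)$. For a regular value $s$, put $\tau(s)=\int_{\Sigma_s}|\theta|$. We claim that
\begin{equation}
\label{eqn:slice}
|\mc{A}_u(s)-m|\le C\tau(s)^2,\qquad \int_{\Sigma_s}|\eta|\lambda\le C\tau(s).
\end{equation}
We may assume that $\tau(s)\le 1$. On a loop of $\Sigma_s$ we have $\lambda\ge 0$, so its length is at most $C(\oint\lambda+\tau')\le C$, where $\tau'=\oint|\theta|$. If its degree is nonzero, then Lemma~\ref{lem:loop} and the smallness of $\eta$ give $\sup|\eta|+\oint|d\eta|\le C\tau'$. Then $|\oint(\lambda-dt)|\le C\tau'^2$ by \eqref{eqn:model}. If its degree is zero, then $\oint\lambda=\oint(\lambda-dt)$ is small. Coning off the loop gives $\oint\lambda\le C(\oint\lambda+\tau')^2$, so $\oint\lambda\le C\tau'^2$. Summing over loops proves \eqref{eqn:slice}.

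By the coarea formula, $\int_j^{j+1}\tau\le C(E(j)-E(j+1))^{1/2}$. So \eqref{eqn:slice} shows that $\mc{A}_u(s)\to m$, whence $m\ge 1$ and $E=m-\mc{A}_u$. It then shows that $E(j+1)\le C(E(j)-E(j+1))$, so $E$ decays exponentially. Finally, \eqref{eqn:slice} gives $\int_{\Sigma_{[j,j+1]}}|\eta|\,dA\le CE(j)^{1/2}$. By the lower bound in \eqref{eqn:ahlfors}, applied with $\rho$ a small multiple of $|\eta(x)|$, we get $|\eta|^3\le CE(s-2)^{1/2}$.
\end{proof}

\subsection{Subtracting the average of the sheets}

In the next lemma, $v$ is the displacement of a point from the average of the sheets, and $h$ measures their spread. For a large constant $C_0$ we write
\[
\Mx f(x)=\sup_{0<\rho\le C_0h(x)}\rho^{-2}\int_{B(x,\rho)}|f|,
\]
with $\Mx f(x)=0$ if $h(x)=0$. This is bounded by a multiple of the Hardy-Littlewood maximal function.

\begin{lemma}
\label{lem:center}
For large $s$, there are a function $h\ge 0$ and a Lipschitz $\C^{n-1}$-valued function $v$ on $\Sigma$ such that:
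\begin{description}
\item{(a)} $|v|\le Ch$, $\;h\le Ce^{-4\kappa s}$, and $|dv|\le C$.
\item{(b)} If $h=h(x)>0$, then $B(x,C_0h)$ contains points $p,q$ with $|v(p)-v(q)|\ge h/2$, and $\int_{B(x,C_0h)}|v|\ge h^3/C$. In particular $h\le C\Mx v$.
\item{(c)} $|(\nabla v)^{0,1}|\le Ch\left(e^{-2\kappa s}+\Mx(dv)\right)$ almost everywhere.
\item{(d)} If $h$ vanishes for all large $s$, then \eqref{eqn:star} holds.
\end{description}
\end{lemma}

\begin{proof}
We lift $t$ to $\R$ and identify points of $\Sigma$ with their images in $\C\times\C^{n-1}$. The constructions below are invariant under deck transformations. For the estimates we work within distance $1$ of a given level $s$, where $|\eta|\le\epsilon=Ce^{-4\kappa s}$.

{\em Step 1: the scale.\/} For $x\in\Sigma$ define
\[
r(x)=\max_{p,q\in\Sigma}\big(|\eta(p)-\eta(q)|-|z(p)-z(x)|-|z(q)-z(x)|\big)\in[0,2\epsilon].
\]
This is a $2$-Lipschitz function of $z(x)$, and
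\begin{equation}
\label{eqn:cone}
|\eta(q)-\eta(x)|\le r(x)+|z(q)-z(x)|\qquad(q\in\Sigma).
\end{equation}
If $r(x)=0$, put $h(x)=0$. Otherwise, let $h(x)\in[r(x),2\epsilon]$ be the largest value of $|\eta(p)-\eta(q)|$ among maximizing pairs.

If $h$ vanishes for large $s$, then \eqref{eqn:cone} shows that the image of $u$ is the graph of a $1$-Lipschitz function of $z$. At a critical point of $u$, the leading Taylor term of $u$ would then give $z$ local degree at least $2$, contradicting simplicity. This proves (d).

{\em Step 2: the average.\/} For an ambient point $x$, the linear map $L_x=\frac12(1-iJ(x))$ satisfies $L_xJ(x)=iL_x$, and it is the identity when $\eta(x)=0$. Define functions $\zeta$ and $\nu$ of $q\in\Sigma$ by
\[
(\zeta,\nu)=L_x(q-x)\in\C\times\C^{n-1},
\]
and put $\varpi=\frac i2d\zeta\wedge d\bar\zeta$. Let $\phi$ be a smooth radial function with integral $1$, supported in the unit disk, and let $\phi_\rho=\rho^{-2}\phi(\zeta/\rho)$. Since $\zeta$ has degree $m$, we have $\int_\Sigma\phi_\rho\varpi=m$. Define
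\[
V(x,\rho)=-\frac1m\int_\Sigma\nu\,\phi_\rho\varpi,\qquad G(x,\rho)=\frac{i}{2m}\int_\Sigma\phi_\rho\,d\nu\wedge d\bar\zeta.
\]
Call $(x,\rho)$ {\em good\/} if $|\eta(x)|\le\epsilon$, if $0<\rho\le\epsilon^{1/2}$, and if some $x'\in\Sigma$ has $|x-x'|\le\rho$ and $r(x')\le\rho$. All estimates below are at good pairs. For these, \eqref{eqn:cone} shows that $\{|\zeta|\le\rho\}\subset B(x,C\rho)$. Hence $|V|\le C\rho$. Put
\[
\Theta=\epsilon^{1/2}+\rho^{-2}\int_{B(x,C\rho)}|d\eta|\le C.
\]

We claim that on $B(x,C\rho)$, with $S=S(t(x))$,
\begin{equation}
\label{eqn:twozero}
d\nu\wedge d\zeta=-iS\nu\,\varpi+O\big(\rho(\epsilon^{1/2}+|d\eta|)\big)\,dA.
\end{equation}
To see this, let $y$ be a tangent vector to $\Sigma$ at $q$, and put $(\Delta^\zeta,\Delta^\nu)=L_x(J(q)-J(x))y$. Then
\[
(d\nu\wedge d\zeta)(y,J(q)y)=d\nu(y)\Delta^\zeta-\Delta^\nu d\zeta(y)=O(\rho|y|^2).
\]
This proves \eqref{eqn:twozero} unless $|d\eta|$ is small at $q$. In that case we can take $y=\partial_s+O(|d\eta|)$. Since $J\partial_s=R$, we have $(J(q)-J(x))y=R(q)-R(x)+O(\rho|d\eta|)$. By \eqref{eqn:model} and the smoothness of $R$, it follows that $\Delta^\nu=iS\nu+O(\rho(\epsilon^{1/2}+|d\eta|))$. Also $d\nu(y)=O(\epsilon+|d\eta|)$, while $d\zeta(y)$ and $\varpi(y,J(q)y)$ are $1+O(\epsilon^{1/2}+|d\eta|)$. This proves \eqref{eqn:twozero}.

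{\em Step 3: derivatives of the average.\/} By Stokes' theorem, a variation $(\dot\zeta,\dot\nu)$ of the functions $(\zeta,\nu)$ changes $V$ by
\begin{equation}
\label{eqn:variation}
\dot V=-\frac1m\int\phi_\rho\left(\dot\nu\,\varpi-\tfrac i2\dot\zeta\,d\nu\wedge d\bar\zeta+\tfrac i2\overline{\dot\zeta}\,d\nu\wedge d\zeta\right).
\end{equation}
First move $x$ with unit velocity $\dot x$, and write $L_x\dot x=(\dot x^\zeta,\dot x^\nu)$. The derivative of $L_x$ is $O(\epsilon+|d\eta(\dot x)|)$. So \eqref{eqn:twozero} and \eqref{eqn:variation} give
\begin{equation}
\label{eqn:dxV}
d_xV(\dot x)=\dot x^\nu-\dot x^\zeta G-\tfrac12\overline{\dot x^\zeta}\,SV+O\big(\rho(\Theta+|d\eta(\dot x)|)\big).
\end{equation}

Next, varying $\rho$ amounts to taking $\dot\zeta=-\zeta/\rho$ and $\dot\nu=0$. There is a radial function $\Psi$, supported in $\{|\zeta|\le\rho\}$, with $|\Psi|\le C$ and $d\Psi=\phi_\rho(\zeta\,d\bar\zeta+\bar\zeta\,d\zeta)$. Using $\int d\nu\wedge d\Psi=0$, then \eqref{eqn:twozero}, and then Stokes' theorem, we get
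\begin{equation}
\label{eqn:drV}
\partial_\rho V=\frac{i}{m\rho}\int\phi_\rho\bar\zeta\,d\nu\wedge d\zeta=\frac{i}{2m\rho}\int(S\nu)\,d\Psi\wedge d\bar\zeta+O(\rho\Theta)=O(\rho\Theta).
\end{equation}

Finally we bound $G$. We have $\partial_\rho\phi_\rho=\partial_{\bar\zeta}f$ for $f=-2\bar\zeta\phi_\rho/\rho$. Since $\int d\nu\wedge df=0$ and $|d\nu\wedge d\zeta|\le C\rho\,dA$,
\[
|\partial_\rho G|\le C\int|\partial_\zeta f|\,|d\nu\wedge d\zeta|\le C.
\]
At $\rho=\epsilon^{1/2}$, integration by parts and the bound $|\nu|\le C\epsilon$ give $|G|\le C\epsilon^{1/2}$. A good pair stays good as $\rho$ increases to $\epsilon^{1/2}$, so $|G|\le C\epsilon^{1/2}$ at all good pairs. In particular,
\begin{equation}
\label{eqn:rough}
|d_xV-d\eta|+|\partial_\rho V|\le C\epsilon^{1/2}.
\end{equation}

{\em Step 4: conclusion.\/} Put $v(x)=V(x,r(x))$ if $r(x)>0$, and $v(x)=0$ otherwise. Then $|v|\le Cr$, and $v$ is Lipschitz on $\Sigma$ by \eqref{eqn:rough}. This proves (a). For $p,q\in\Sigma$ with $|p-q|\le C\epsilon$, compare $v(p)$ and $v(q)$ with the values of $V$ at the scale $\rho=r(p)+r(q)+|p-q|$. Then \eqref{eqn:rough} gives
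\begin{equation}
\label{eqn:twopoint}
|v(p)-v(q)-\eta(p)+\eta(q)|\le C\epsilon^{1/2}(r(p)+|p-q|).
\end{equation}

To prove (b), take the pair $p,q$ which defines $h=h(x)$. By \eqref{eqn:cone}, these points lie in $B(x,Ch)$, and $r(p),r(q)\le 2h$. So \eqref{eqn:twopoint} gives $|v(p)-v(q)|\ge h/2$. Say $|v(p)|\ge h/4$. By \eqref{eqn:twopoint} again, $|v|\ge h/8$ on $B(p,h/C)$. Now use \eqref{eqn:ahlfors}.

To prove (c), note first that $|dv-d\eta|\le C\epsilon^{1/2}$ almost everywhere. This follows from \eqref{eqn:rough} where $r>0$, and from \eqref{eqn:twopoint} where $r=0$. Almost everywhere on $\{r=0\}$ we have $\nabla v=0$. On $\{r>0\}$, the connection term is $-iSv\,dt=\frac12Sv\,(d\bar z-dz)$. Adding it to \eqref{eqn:dxV} cancels the third term there, up to $O(\epsilon r)$, and leaves an expression which is complex linear in $\dot x$ apart from the error. Together with \eqref{eqn:drV}, this gives $|(\nabla v)^{0,1}|\le Cr(\Theta+|d\eta|)$. Since $r\le h$ and $|d\eta|\le|dv|+C\epsilon^{1/2}$, part (c) follows.
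\end{proof}

Put $g(a)=\sup_{s\ge a}h$. By (a) and (c), we have $|v|+|\dbar v|\le Ch$. Since $\int|\partial f|^2=\int|\dbar f|^2$ for compactly supported $f$, it follows that
\begin{equation}
\label{eqn:cacc}
\|dv\|_{L^2(\Sigma_{[a,a+1]})}\le Cg(a-1).
\end{equation}

\subsection{Unique continuation at infinity}

For a $\C^{n-1}$-valued $1$-form $\beta$ on $\Sigma$, let $Q(\beta)$ be the $2$-form $\omega_0(\beta(\cdot),\beta(\cdot))$. We normalize norms so that
\begin{equation}
\label{eqn:Q}
Q(\beta)=\left(|\beta|^2-2|\beta^{0,1}|^2\right)dA.
\end{equation}
Since $\nabla^\mu$ is flat and symplectic,
\begin{equation}
\label{eqn:exact}
2Q(\nabla^\mu w)=d\,\omega_0(w,\nabla^\mu w).
\end{equation}

\begin{lemma}
\label{lem:carleman}
If $h=O(e^{-Ns})$ for every $N$, then $h$ vanishes for all large $s$.
\end{lemma}

\begin{proof}
Let $a$ be large, and suppose that $\delta=g(a)>0$. We will show that
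\begin{equation}
\label{eqn:halving}
g(a+2\delta^{1/4})\le\delta/2.
\end{equation}
Iterating this shows that $g$ vanishes at a finite value of $s$. The constants below do not depend on $a$.

Put $N=\delta^{-1/2}$. For $s\ge a$ we have
\begin{equation}
\label{eqn:Nh}
Nh\le h^{1/2}\le Ce^{-2\kappa s}.
\end{equation}
Let $\varphi(s)=N(s+e^{-\kappa s}-a-e^{-\kappa a})$, so that $N/2\le\varphi'\le N$. Let $\chi(s)$ increase from $0$ at $s=a$ to $1$ at $s=a+1/N$, with $|\chi'|\le 2N$. Define
\[
w=e^\varphi\chi v,\qquad \beta=\nabla w+i\varphi'w\,\lambda=e^\varphi\big(\nabla(\chi v)+\varphi'\chi v\,(ds+i\lambda)\big).
\]
The form $ds+i\lambda$ is complex linear, so $\beta^{0,1}=e^\varphi(\nabla(\chi v))^{0,1}$. Also $Q(\beta)=Q(\nabla w)+\varphi'\langle\nabla w,w\rangle\wedge\lambda$. With \eqref{eqn:exact}, this gives
\[
2Q(\beta)=d\,\omega_0(w,\beta)-|w|^2d(\varphi'\lambda)-2\varphi'\langle iSw,w\rangle\,dt\wedge\lambda.
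\]
For large $a$ we have
\[
d(\varphi'\lambda)=\varphi''ds\wedge\lambda+\varphi'd\lambda\ge N\kappa^2e^{-\kappa s}dA,\qquad |dt\wedge\lambda|\le Ce^{-4\kappa s}dA.
\]
By the hypothesis and \eqref{eqn:cacc}, all integrals below converge, and there is no boundary term at infinity. So integrating and using \eqref{eqn:Q} gives
\begin{equation}
\label{eqn:carleman}
\int\left(|\beta|^2+e^{-\kappa s}|w|^2\right)\le C\int|\beta^{0,1}|^2.
\end{equation}

For $s\le a+2/N$ we have $|\beta^{0,1}|\le C$. For $s(x)\ge a+2/N$, the balls defining $\Mx$ at $x$ have radius at most $C_0\delta\ll 1/N$. On them $\chi=1$, the weight $\varphi$ varies by at most $1$, and $e^\varphi|dv|\le|\beta|+CN|w|$. So Lemma~\ref{lem:center}(b),(c) and \eqref{eqn:Nh} give
\[
|\beta^{0,1}|\le Ce^{\varphi-2\kappa s}\left(\Mx v+N^{-1}\Mx(dv)\right)\le C\,\Mx\left(e^{-2\kappa s}(|w|+|\beta|)\right).
\]
By the maximal inequality, the right side of \eqref{eqn:carleman} is at most $C+C\int e^{-4\kappa s}(|w|^2+|\beta|^2)$. For large $a$, the last integral is absorbed into the left side. Thus $\int e^{-\kappa s}|w|^2\le C$.

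Now let $s(x)\ge a+2\delta^{1/4}$. On $B(x,C_0h(x))$ we have $s\ge a+\delta^{1/4}$, and so $2\varphi-\kappa s\ge(N-\kappa)\delta^{1/4}-\kappa a$. By Lemma~\ref{lem:center}(a),(b),
\[
h(x)^4\le C\int_{B(x,C_0h(x))}|v|^2\le Ce^{\kappa a}\exp(-\delta^{-1/4})\le C\delta^{-1}\exp(-\delta^{-1/4}).
\]
As $\delta\to 0$ when $a\to\infty$, this proves \eqref{eqn:halving} for large $a$.
\end{proof}

\subsection{Separating the sheets}

\begin{proof}[Proof of \eqref{eqn:star}, and hence of Lemma~\ref{lem:ends}.]
By Lemmas~\ref{lem:center}(d) and \ref{lem:carleman}, we may assume that
\[
\mu=\sup\{N\mid h=O(e^{-Ns})\}
\]
is finite. Note that $\mu\ge 4\kappa$. Put
\[
w=e^{\mu s}v,\qquad \beta=\nabla^\mu w=e^{\mu s}(\nabla v+\mu v\,dz),\qquad b_j=\int_{\Sigma_{[j,j+1]}}|\beta|^2.
\]
Call a quantity {\em subexponential\/} if it is $O(e^{\epsilon s})$ for every $\epsilon>0$. Then $w$ and $\dbar w$ are subexponential, and so is $b_j$ by \eqref{eqn:cacc}. Below, $\delta$ denotes a positive constant which may decrease from line to line.

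{\em Step 1: $b_j=O(e^{-\delta j})$.\/} We have $|(dz)^{0,1}|\le C|\eta|$. So Lemma~\ref{lem:center}(c), the maximal inequality and \eqref{eqn:cacc} give $\int_{\Sigma_{>j}}|\beta^{0,1}|^2\le Ce^{-\kappa j}$. By the coarea formula, there is a regular value $s_j\in[j,j+1]$ such that $\Sigma_{s_j}$ has bounded length and $\int_{\Sigma_{s_j}}|\beta|\le Cb_j^{1/2}$. Integrate \eqref{eqn:Q} and \eqref{eqn:exact} over $\Sigma_{[s_j,s_l]}$, and apply Lemma~\ref{lem:loop} to the boundary. For $l>j$, the sum $T_l=b_{j+1}+\cdots+b_{l-1}$ then satisfies
\[
T_l\le C(T_{l+1}-T_l)+K_j,\qquad\mbox{where } K_j=Cb_j+Ce^{-\kappa j}.
\]
If $T_l-K_j$ were ever positive, it would grow exponentially in $l$, which is impossible. Hence $\sum_{l>j}b_l\le Cb_j+Ce^{-\kappa j}$ for all large $j$. This implies that these tails decay exponentially.

{\em Step 2: $\tw=\Phi(t)^{-1}w$ approaches a finite set.\/} Lift $t$ to $\R$. For a radius $\rho$, let $\square_j^\rho$ be the part of $\Sigma$ with $|s-j|\le\rho$ and $|t|\le\rho$. By Step 1, $\int_{\square_j^4}|d\tw|\le Ce^{-\delta j}$. By the area formula and Fubini's theorem, $z$ has a regular value $z_j\in[j,j+1]\times[0,1]$, with a bounded number of preimages, such that
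\[
\int_{\square_j^4}\frac{|d\tw|}{|z-z_j|}\le Ce^{-\delta j}.
\]
Let $F_j=\tw(z^{-1}(z_j))$, which is nonempty since $m\ge 1$. Let $\psi=\op{dist}(\tw,F_j)$.

Take a cutoff function $\chi(z)\ge 0$ which is $1$ on $\square_j^3$ and is supported in $\square_j^4$. In polar coordinates $(\rho,\vartheta)$ about $z_j$, the form $\alpha=-(\int_\rho^\infty\chi\,\rho'd\rho')\,d\vartheta$ is also supported there. It satisfies $|\alpha|\le C/|z-z_j|$, and $d\alpha=\chi\,ds\wedge dt$ away from $z_j$. Since $\psi$ vanishes over $z_j$, Stokes' theorem gives
\[
\left|\int\chi\psi\,ds\wedge dt\right|=\left|\int d\psi\wedge\alpha\right|\le Ce^{-\delta j}.
\]
By Lemma~\ref{lem:decay}, the form $dA-ds\wedge dt$ has mass $O(e^{-4\kappa j})$ on $\square_j^4$. As $\psi$ is subexponential, we conclude that $\|\psi\|_{L^2(\square_j^3)}\le Ce^{-\delta j}$.

To get a pointwise bound, consider the complex tensor product
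\[
f=\bigotimes_{c\in F_j}(w-\Phi(t)c).
\]
It has a bounded number of factors. So $\dbar f$ is subexponential and $\|f\|_{L^2(\square_j^3)}\le Ce^{-\delta j}$. By \eqref{eqn:moser} with $\rho=e^{-\delta j/2}$, the function $f$ is exponentially small on $\square_j^2$. Since $\psi^{|F_j|}\le C|f|$, we obtain $\psi\le Ce^{-\delta j}$ on $\square_j^2$.

The fibers over $z_{j-1}$ and $z_{j+1}$ lie in $\square_j^2$. Hence the sets $F_j$ converge exponentially fast, in the Hausdorff metric, to a nonempty finite set $F$, and
\begin{equation}
\label{eqn:limit}
\op{dist}(\tw,F)\le Ce^{-\delta s}\qquad(|t|\le 2).
\end{equation}
The fiber over $z_j+i$ also lies in $\square_j^2$, and its image under $\tw$ is $P^{-1}F_j$. Therefore $P$ permutes $F$.

{\em Step 3: the induction.\/} Suppose that $F$ is a single point $c$. Then $v=e^{-\mu s}\Phi(t)c+O(e^{-(\mu+\delta)s})$. By Lemma~\ref{lem:center}(b),
\[
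h\le Ce^{-\mu s}h+Ce^{-(\mu+\delta)s}.
\]
So $h=O(e^{-(\mu+\delta)s})$, contradicting the definition of $\mu$. Hence $|F|\ge 2$.

Pass to a finite cover of the $t$ circle on which the functions $\Phi(t)c$ for $c\in F$ are single valued. Their graphs are disjoint. By \eqref{eqn:limit}, for large $s$ the lifted curve splits into $|F|$ open and closed pieces, according to which graph $w$ is near. Each piece contains points with arbitrarily large $s$, and so has positive degree by Lemma~\ref{lem:decay}. The degrees add up to $m$, so each is less than $m$. In particular this case cannot occur when $m=1$. When $m>1$, each piece satisfies \eqref{eqn:star} by induction, and hence so does $u$.
\end{proof}

\end{document}
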